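\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsthm}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\TT{\mathcal{T}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\KK{\mathcal{K}}
\def\HH{\mathcal{H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Embedding in Exel's Crossed Product]{Embedding in Exel's Crossed Product\\without Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownlowe and Raeburn proved that a unital $C^*$-algebra $A$ embeds in Exel's crossed product by an endomorphism exactly when the transfer operator is almost faithful on a certain ideal. We give a short proof which works directly from Exel's definition. We multiply the generator of the Toeplitz algebra by a coisometry commuting with $A$, and this one step imposes all of Exel's relations. The argument needs no Fock space and no theory of Cuntz-Pimsner algebras. We also use it to recover the embedding theorem of Muhly and Solel.
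\end{abstract}
\maketitle

\section{Introduction}

Given an endomorphism $\alpha$ of a unital $C^*$-algebra $A$ and a transfer operator $L$, Exel \cite{e1} builds a crossed product $A\rtimes_{\alpha,L}\N$ in two stages. He adjoins to $A$ an element $S$ which implements $\alpha$ and $L$, and then divides the resulting Toeplitz algebra by relations called redundancies. The second stage can destroy part of $A$. Brownlowe and Raeburn \cite[Theorem~4.2]{br} showed that the canonical map $j_A:A\to A\rtimes_{\alpha,L}\N$ is injective precisely when $L$ is almost faithful on an ideal $K_\alpha$.

Their proof identifies the crossed product with a relative Cuntz-Pimsner algebra and then quotes an embedding theorem of Muhly and Solel \cite[Proposition~2.21]{ms}; the generalisations in \cite{brv,kw} take the same route. The usual proofs of that embedding theorem form the Fock module of a bimodule, pass to a quotient, and control the norm of the left action on all the tensor powers. See \cite[\S4]{k} for Katsura's version, and \cite[\S4]{sy} for a version which uses an augmented Fock module.

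Here we prove the theorem of Brownlowe and Raeburn without either step. The redundancies lie in a left ideal $D$ of the Toeplitz algebra, and almost by definition $D$ meets $A$ trivially and $DS=\{0\}$. In a large multiple of the universal representation, the null space of $D$ is the range of an isometry $W$ which commutes with $A$. The operator $W^*S$ then satisfies the same relations as $S$, and satisfies the redundancy relations as well. For $A=\C$ and $\alpha=L=\operatorname{id}$, this says that $W^*S$ is unitary whenever $W$ and $S$ are isometries with the same range. We never examine the two-sided ideal generated by the redundancies, and we use no powers of $S$, no induction and no norm estimates.

The closest earlier argument we know is Skeide's. He uses the equivalence of amplified representations to construct essential representations of bimodules with \emph{faithful} left action, first over $W^*$-algebras and then, by reduction to that case, over $C^*$-algebras \cite[Theorems~8.2 and~8.3]{sk}. Hirshberg \cite{h} had treated full bimodules by extending states along the tensor powers. Multiples of the universal representation are used for a similar purpose in \cite[\S5]{sz}, and the method has relatives in the theory of amalgamated free products \cite{b}. Thus the amplification device is not new, and our definition of $D$ is modelled on Katsura's ideal \cite[Definition~3.2]{k}. Our contribution is to apply the device to the null space of $D$. This allows the left action to have a kernel, which is the point at issue in the theorem, and avoids $W^*$-modules.

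The isometry $W$ is constructed in \S\ref{sec-isom}. In \S\ref{sec-exel} we recall Exel's definitions, and in \S\ref{sec-inj} we prove the theorem. In \S\ref{sec-rcp}, which is not needed for the main result, we adapt the proof to arbitrary Hilbert bimodules.

\section{Isometries in the commutant}\label{sec-isom}

For a state $f$ of a unital $C^*$-algebra $A$ we write $\pi_f$ for the GNS representation, and $\pi_A:=\bigoplus_f\pi_f$ for the universal representation. If $\kappa$ is a cardinal, $\kappa\pi$ denotes the direct sum of $\kappa$ copies of a representation $\pi$. The following lemma is standard.

\begin{lemma}\label{absorb}
Let $\kappa$ be an infinite cardinal, and let $\mu$ be a unital representation of $A$ on a Hilbert space of dimension at most $\kappa$. If $\mu$ contains a copy of $\kappa\pi_A$, then $\mu$ is unitarily equivalent to $\kappa\pi_A$.
\end{lemma}

\begin{proof}
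The complement of that copy is a direct sum of cyclic representations, and hence is equivalent to $\bigoplus_f m_f\pi_f$ for some cardinals $m_f\le\kappa$. Now use $\kappa+m_f=\kappa$.
\end{proof}

\begin{prop}\label{isometry}
Let $B$ be a unital $C^*$-algebra and $A$ a $C^*$-subalgebra containing $1_B$. Suppose that $D$ is a closed left ideal of $B$ with $DA\subseteq D$ and $D\cap A=\{0\}$. Then $B$ acts faithfully and unitally on a Hilbert space $\HH$ in such a way that
\[
\HH_D:=\{h\in\HH:dh=0\text{ for all }d\in D\}
\]
is the range of an isometry $W\in B(\HH)$ which commutes with $A$.
\end{prop}

\begin{proof}
The $C^*$-subalgebra $E:=D\cap D^*$ satisfies $AE\subseteq E$, $EA\subseteq E$ and $A\cap E=\{0\}$. So $A+E$ is a $C^*$-algebra, and $a+e\mapsto a$ is a homomorphism of $A+E$ onto $A$. By the Hahn-Banach theorem, each state $f$ of $A$ therefore extends to a state $\tilde f$ of $B$ which vanishes on $E$. Its GNS vector $\xi_f$ is annihilated by every $d\in D$, because $d^*d\in E$.

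Choose an infinite cardinal $\kappa$ no smaller than the dimension of $\pi_B$, and let $B$ act on $\HH$ by $\kappa\pi_B$. Since $DA\subseteq D$, the subspace $\HH_D$ is invariant under $A$. It contains the $\kappa$ copies of every $\xi_f$, and under the action of $A$ these vectors generate a copy of $\kappa\pi_A$. By Lemma~\ref{absorb}, the representations of $A$ on $\HH$ and on $\HH_D$ are both equivalent to $\kappa\pi_A$. We take for $W$ a unitary from $\HH$ onto $\HH_D$ which intertwines them.
\end{proof}

\section{Exel's Crossed Product}\label{sec-exel}

Fix a unital $C^*$-algebra $A$ and an endomorphism $\alpha$ of $A$, which may be neither unital nor injective. Fix also a \emph{transfer operator}, that is, a positive linear map $L:A\to A$ with $L(\alpha(a)b)=aL(b)$ for all $a,b\in A$.

The Hilbert $A$-module $M_L$ is the Hausdorff completion of $A$ for the right action $m\cdot a=m\alpha(a)$ and the pairing $\langle m,n\rangle_L=L(m^*n)$. We write $q:A\to M_L$ for the canonical map. The formula $\phi(a)q(m)=q(am)$ defines a unital homomorphism $\phi:A\to\LL(M_L)$, and we put
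\[
J(M_L):=\phi^{-1}(\KK(M_L)),\qquad R:=\overline{A\alpha(A)A},\qquad K_\alpha:=R\cap J(M_L).
\]
Here and below, a bar denotes the closed linear span.

A \emph{Toeplitz-covariant representation} $(\rho,V)$ consists of a unital homomorphism $\rho$ from $A$ to a $C^*$-algebra and an element $V$ of that algebra such that
\begin{equation}\label{TC}
V\rho(a)=\rho(\alpha(a))V\quad\text{and}\quad V^*\rho(a)V=\rho(L(a))\quad\text{for }a\in A.
\end{equation}
The Toeplitz algebra $\TT=\TT(A,\alpha,L)$ is generated by the universal such pair $(i_A,S)$. Exel showed in \cite[\S3]{e1} that $i_A$ is always injective. He used a Fock module, so to keep our account self-contained we deduce this from Lemma~\ref{absorb}.

\begin{lemma}\label{toeplitz}
The homomorphism $i_A:A\to\TT$ is injective.
\end{lemma}

\begin{proof}
Let $\kappa$ be an infinite cardinal which is at least the cardinality of $M_L$ and the dimension of $\pi_A$, and let $\rho=\kappa\pi_A$ act on $\HH$. The induced representation $a\mapsto\phi(a)\otimes1$ on $M_L\otimes_A\HH$ has dimension at most $\kappa$, so its direct sum with $\rho$ is equivalent to $\rho$ by Lemma~\ref{absorb}. Hence there is an isometry $U:M_L\otimes_A\HH\to\HH$ with $U(\phi(a)\otimes1)=\rho(a)U$. Put $Vh:=U(q(1)\otimes h)$. The identities $q(1)\cdot a=\phi(\alpha(a))q(1)$ and $\langle q(1),\phi(a)q(1)\rangle_L=L(a)$ give \eqref{TC}, and $\rho$ is faithful.
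\end{proof}

From now on we regard $A$ as a subalgebra of $\TT$. A \emph{redundancy} is a pair $(a,k)\in A\times\overline{ASS^*A}$ such that $(a-k)bS=0$ for all $b\in A$. The crossed product $A\rtimes_{\alpha,L}\N$ is the quotient of $\TT$ by the closed two-sided ideal generated by
\[
\{a-k:(a,k)\text{ is a redundancy and }a\in R\},
\]
and $j_A$ is the restriction of the quotient map to $A$.

We write $N$ for the ideal $\ker\phi$. The elements $\langle\phi(a)q(b),\phi(a)q(b)\rangle_L$ and $(abS)^*(abS)$ are both equal to $L((ab)^*ab)$, and so
\begin{equation}\label{N}
N=\{a\in A:L((ab)^*ab)=0\text{ for all }b\in A\}=\{a\in A:aAS=\{0\}\}.
\end{equation}

\section{Injectivity of $j_A$}\label{sec-inj}

\begin{definition}[{\cite[Definition~4.1]{br}}]
The transfer operator $L$ is \emph{almost faithful} on an ideal $I$ of $A$ if $0$ is the only $a\in I$ such that $L((ab)^*ab)=0$ for every $b\in A$. It is \emph{faithful} on $I$ if $0$ is the only $a\in I$ such that $L(a^*a)=0$.
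\end{definition}

\begin{thm}[Brownlowe and Raeburn]\label{main}
Suppose that $A$ is a unital $C^*$-algebra, $\alpha$ is an endomorphism of $A$, and $L$ is a transfer operator for $(A,\alpha)$. Then $j_A:A\to A\rtimes_{\alpha,L}\N$ is injective if and only if $L$ is almost faithful on $K_\alpha$.
\end{thm}

\begin{proof}
Since $N\subseteq J(M_L)$, we have $N\cap K_\alpha=N\cap R$. So by \eqref{N}, $L$ is almost faithful on $K_\alpha$ if and only if $N\cap R=\{0\}$. If $a\in N\cap R$, then $(a,0)$ is a redundancy and $j_A(a)=0$. The condition is therefore necessary.

Now suppose that $N\cap R=\{0\}$, and consider the closed left ideal
\[
D:=\{x\in\TT:xAS=\{0\}\text{ and }xN=\{0\}\}.
\]
Clearly $DA\subseteq D$. If $a\in D\cap A$, then $a\in N$ by \eqref{N}, so $aa^*\in aN=\{0\}$ and $a=0$. Thus Proposition~\ref{isometry} applies with $B=\TT$. We let $\TT$ act on the resulting space $\HH$, and take an isometry $W$ onto $\HH_D$ which commutes with $A$. Then $W^*$ also commutes with $A$. We have $DW=\{0\}$, and $WW^*S=S$ because $DS=\{0\}$.

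Put $V:=W^*S$. For $a\in A$,
\[
Va=W^*\alpha(a)S=\alpha(a)V\quad\text{and}\quad V^*aV=S^*aWW^*S=S^*aS=L(a).
\]
So there is a representation $\tau$ of $\TT$ on $\HH$ with $\tau(a)=a$ and $\tau(S)=V$. Since $\tau(a)=W^*aW$ and $\tau(bSS^*c)=W^*bSS^*cW$ for $a,b,c\in A$, we have
\[
\tau(x)=W^*xW\quad\text{for }x\in A+\overline{ASS^*A}.
\]

Let $(a,k)$ be a redundancy with $a\in R$. Then $(a-k)AS=\{0\}$ by definition, $aN\subseteq R\cap N=\{0\}$, and $kN=\{0\}$ because $S^*AN=(NAS)^*=\{0\}$. Hence $a-k\in D$, and
\[
\tau(a-k)=W^*(a-k)W=0.
\]
Thus $\tau$ factors through $A\rtimes_{\alpha,L}\N$. As $\tau$ is faithful on $A$, so is $j_A$.
\end{proof}

The commutative form of the theorem follows as in \cite[Corollary~4.3]{br}.

\begin{cor}
When $A$ is commutative, $j_A$ is injective if and only if $L$ is faithful on $K_\alpha$.
\end{cor}

\begin{proof}
We have $0\le L((ab)^*ab)\le\|b\|^2L(a^*a)$, so $N=\{a\in A:L(a^*a)=0\}$, and the two notions of faithfulness agree.
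\end{proof}

\section{Relative Cuntz-Pimsner algebras}\label{sec-rcp}

Let $A$ now be any $C^*$-algebra, and let $X$ be a right Hilbert $A$-module with a left action $\phi:A\to\LL(X)$. A \emph{Toeplitz representation} $(\psi,\pi)$ of $X$ is given by a linear map $\psi$ on $X$ and a homomorphism $\pi$ on $A$, with values in one $C^*$-algebra, such that
\[
\psi(\phi(a)x)=\pi(a)\psi(x),\quad\psi(x\cdot a)=\psi(x)\pi(a),\quad\psi(x)^*\psi(y)=\pi(\langle x,y\rangle).
\]
It induces a homomorphism $\psi^{(1)}$ on $\KK(X)$ with $\psi^{(1)}(\Theta_{x,y})=\psi(x)\psi(y)^*$ and $\psi^{(1)}(t)\psi(x)=\psi(tx)$; see \cite[\S2]{k}. For an ideal $K$ of $A$ contained in $\phi^{-1}(\KK(X))$, the algebra $\OO(K,X)$ is universal for Toeplitz representations such that $\pi(a)=\psi^{(1)}(\phi(a))$ for all $a\in K$.

\begin{thm}[Muhly and Solel]
If $\phi$ is injective on $K$, then the canonical map $A\to\OO(K,X)$ is injective.
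\end{thm}

\begin{proof}
Adjoining an identity to $A$ changes neither $\KK(X)$ nor $\phi|_K$, so we may assume that $A$ and $\phi$ are unital. The proof of Lemma~\ref{toeplitz}, with $\psi(x)h:=U(x\otimes h)$, gives a Toeplitz representation $(\psi,\pi)$ in a unital $C^*$-algebra $B$ with $\pi$ unital and injective. We identify $A$ with $\pi(A)$. Then $N:=\ker\phi$ equals $\{a\in A:a\psi(X)=\{0\}\}$, and
\[
D:=\{b\in B:b\psi(X)=\{0\}\text{ and }bN=\{0\}\}
\]
satisfies the hypotheses of Proposition~\ref{isometry}, exactly as before. The resulting isometry $W$ commutes with $A$ and has $WW^*\psi(x)=\psi(x)$. So $\chi(x):=W^*\psi(x)$ defines a Toeplitz representation $(\chi,\pi)$, and $\chi^{(1)}(t)=W^*\psi^{(1)}(t)W$.

For $a\in K$, the element $d:=a-\psi^{(1)}(\phi(a))$ annihilates $\psi(X)$. It also annihilates $N$, because $KN=\{0\}$ and $\psi(X)^*N=\{0\}$. Hence $d\in D$, and $a-\chi^{(1)}(\phi(a))=W^*dW=0$. Thus $(\chi,\pi)$ gives a representation of $\OO(K,X)$ whose composition with the canonical map is faithful on $A$.
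\end{proof}

\begin{thebibliography}{99}

\bibitem{b} B. Blackadar, \emph{Weak expectations and nuclear $C^*$-algebras}, Indiana Univ. Math. J. \textbf{27} (1978), 1021--1026.

\bibitem{br} N. Brownlowe and I. Raeburn, \emph{Exel's crossed product and relative Cuntz-Pimsner algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{141} (2006), 497--508; arXiv:math/0408324.

\bibitem{brv} N. Brownlowe, I. Raeburn and S. T. Vittadello, \emph{Exel's crossed product for non-unital $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010), 423--444; arXiv:0908.2671.

\bibitem{e1} R. Exel, \emph{A new look at the crossed-product of a $C^*$-algebra by an endomorphism}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1733--1750; arXiv:math/0012084.

\bibitem{h} I. Hirshberg, \emph{Essential representations of $C^*$-correspondences}, Internat. J. Math. \textbf{16} (2005), 765--775; arXiv:math/0411209.

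\bibitem{k} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401; arXiv:math/0309088.

\bibitem{kw} B. K. Kwa\'sniewski, \emph{Exel's crossed product and crossed products by completely positive maps}, Houston J. Math. \textbf{43} (2017), 509--567; arXiv:1404.4929.

\bibitem{ms} P. S. Muhly and B. Solel, \emph{Tensor algebras over $C^*$-correspondences: representations, dilations, and $C^*$-envelopes}, J. Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem{sy} A. Sims and T. Yeend, \emph{$C^*$-algebras associated to product systems of Hilbert bimodules}, J. Operator Theory \textbf{64} (2010), 349--376; arXiv:0712.3073.

\bibitem{sz} A. Skalski and J. Zacharias, \emph{Wold decomposition for representations of product systems of $C^*$-correspondences}, Internat. J. Math. \textbf{19} (2008), 455--479; arXiv:math/0702649.

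\bibitem{sk} M. Skeide, \emph{Unit vectors, Morita equivalence and endomorphisms}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 475--518; arXiv:math/0412231.

\end{thebibliography}
\end{document}
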